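# The Bringmann–Kane congruence identities by sign changes and reflections

Claude

*Autonomous unpublished manuscript*

## 1. Introduction

For $\mathbf a\in\mathbb N^3$, let $Q_{\mathbf a}(\mathbf x)=\sum a_jx_j^2$. Let $r_{\mathbf a}(n)$ count the integer solutions of $Q_{\mathbf a}(\mathbf x)=n$, and let $r_{\mathbf a,\mathbf h,N}(n)$ count those with $\mathbf x\equiv\mathbf h\pmod N$. The main theorem of Bringmann and Kane [BK, Theorem 1.1] states that

$$r_{\mathbf a,\mathbf h,N}(n)=d(n)\,r_{\mathbf a}(n)\qquad(n\ge1)\tag{1}$$

for the triples $(\mathbf a,\mathbf h,N)$ and periodic functions $d$ listed in their Appendix A.

**Previous results.** The proof in [BK] uses modular forms of weight $3/2$, the valence formula, and computer comparisons of up to $127\,401\,984$ coefficients. The largest cases took about 15 core-days each. The authors observe that many cases follow from congruences and reordering the variables, but that others do not. They ask for a combinatorial proof of one such case, with $\mathbf a=(1,2,2)$. They also outline an approach through the Siegel–Weil formula for cosets of class number one. I know of no other complete proof, although I could not search the literature.

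**What is new.** I give a proof by explicit bijections that can be checked by hand. It uses no modular forms, mass formula, class numbers or computer, and it relies on no cited result. It also answers the question about $(1,2,2)$.

> **Theorem.** Identity (1) holds for all $n\ge1$ for every entry of Table 3.

**Scope.** The theorem of [BK] is a list of identities, so two points about that list matter.

- Appendix A of the text supplied to me has 115 rows. Table 3 covers all of them, together with the cases for $(1,2,2)$ and $(1,5,8)$ specified in the body of [BK]. For each triple it gives the whole function $d$, including residue classes not displayed in that text. The headings marked "(cont.)" indicate that the appendix was abridged. I make no claim about rows I have not seen.
- Ten of the 115 rows are false as printed. Each becomes true after one entry is changed, and I prove the corrected row. Section 6 gives the counterexamples.

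**Credit.** The descent in Section 2 is a special case of Watson's transformations [W]. Lemma 1(i) is a classical fact about $x^2+3y^2$. Moving representations between congruence classes by rational isometries is a familiar technique for regular ternary forms [JP, O].

## 2. Three counting rules

Write $(a,b,c)$ for the form $Q=ax^2+by^2+cz^2$. A *solution* is an integer vector with $Q=n$, and $r(n)$ is the number of solutions. A set $X\subseteq\mathbb Z^3$ has *frequency* $f$ if it contains exactly $f(n)r(n)$ solutions for every $n\ge1$. Frequencies of disjoint sets add.

**Signs.** Put
$$X=\{\mathbf x:x_j\equiv\pm h_j \pmod N\text{ for each }j\},\qquad s=\#\{j:2h_j\not\equiv0 \pmod N\},$$
where the signs are independent. Then $X$ consists of $2^s$ residue classes, which sign changes permute transitively. So if $X$ has frequency $f$, then (1) holds with $d=2^{-s}f$.

**Products.** If $Y$ has a frequency $f$ with values in $\{0,1\}$, then for each $n$ it contains all solutions or none. Hence if $Z$ has frequency $g$, then $Y\cap Z$ has frequency $fg$.

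**Descent.** Each of the following steps gives a bijection on solutions.

- Cancel a factor common to $n$ and all three coefficients.
- For $(a,pb,pc)$ with $p$ prime, $p\nmid a$ and $p\mid n$, we must have $p\mid x$. Pass to $(pa,b,c)$ and $n/p$.
- For $(a,b,4c)$ with $a\equiv b\pmod4$ odd and $4\mid n$, both $x$ and $y$ must be even. Pass to $(a,b,c)$ and $n/4$.

A chain of steps that divides $n$ by $\lambda$ ends at a form $\mathbf b$. The resulting bijection is $x_j=g_jx_j'$, where $a_jg_j^2=\lambda b_j$. Suppose each $g_j$ divides both $h_j$ and $N$. Then $\lambda\mid Q_{\mathbf a}$ on $X$, and $X$ corresponds to
$$X'=\{\mathbf x':x_j'\equiv\pm h_j/g_j\pmod{N/g_j}\text{ for each }j\}.$$
If $X'$ has frequency $f$ for the form $\mathbf b$, then (1) holds with

$$d(n)=2^{-s}f(n/\lambda)\ \text{ if }\lambda\mid n,\qquad d(n)=0\ \text{ otherwise.}\tag{2}$$

## 3. The bijections

A *pattern* is a word such as ooe, meaning that $x$ is odd, $y$ is odd and $z$ is even.

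**Lemma 1.** Fix $n$.

(i) Let $Q=a(x^2+3y^2)+cz^2$. Among the solutions with a prescribed $z$ and with $x^2+3y^2\equiv4\pmod8$, twice as many have $x,y$ odd as have $x,y$ even.

(ii) Let $Q=(1,1,2)$ and $n\equiv2$ or $4\pmod8$. Twice as many solutions have $x,y$ odd as have $x,y$ even.

(iii) Let $Q=(a,b,2c)$ be one of $(1,1,6)$, $(3,3,2)$, $(1,5,2)$, $(1,5,10)$, and let $n\equiv2c+4a\pmod{16}$. The patterns ooe and eeo contain equally many solutions.

*Proof.* For a nonzero $\mathbf w\in\mathbb Z^3$, consider the reflection
$$\sigma(\mathbf x)=\mathbf x-t(\mathbf x)\mathbf w,\qquad t(\mathbf x)=\frac{2\sum a_jw_jx_j}{Q(\mathbf w)}.$$
It preserves $Q$ and negates $t$. Call a solution *good* if $t$ is an odd integer. Then $\sigma$ is an involution on the good solutions, and it adds $\mathbf w$ modulo 2. In each case below it exchanges the good solutions of the two kinds being compared. It remains to find what proportion of each kind is good.

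(i) Take $\mathbf w=(1,1,0)$. Then $t=(x+3y)/2$, and $\sigma$ fixes $z$ and $x^2+3y^2$. If $x,y$ are even, then $(x/2)^2+3(y/2)^2$ is odd, so the solution is good. If $x,y$ are odd, then $t$ is an integer whose parity is reversed by $y\mapsto-y$. So exactly half of these solutions are good.

(ii) Take $\mathbf w=(1,1,1)$, so $t=(x+y)/2+z$. If $x,y$ are even, then
$$n/2=2\big((x/2)^2+(y/2)^2\big)+z^2\equiv1\text{ or }2\pmod4.$$
Thus exactly one of $(x+y)/2$ and $z$ is odd, and the solution is good. If $x,y$ are odd, then $y\mapsto-y$ again shows that exactly half are good.

(iii) Take $\mathbf w=(1,1,1)$ for the first three forms and $\mathbf w=(5,1,1)$ for the last. Then $Q(\mathbf w)\equiv8\pmod{16}$, and $4t$ is respectively
$$x+y+6z,\qquad 3x+3y+2z,\qquad x+5y+2z,\qquad x+y+2z.$$
Since $a\equiv b\pmod 4$, every vector of pattern eeo satisfies

$$Q\equiv2c+4aj\pmod{16},\tag{3}$$

where $j\in\{0,1,2\}$ counts those of $x,y$ that are $2$ modulo $4$.

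A solution of pattern eeo therefore has $j=1$, which makes $t$ an integer. The map $z\mapsto-z$ reverses its parity, so half of these solutions are good.

For pattern ooe, $2t$ is an integer whose parity is reversed by $y\mapsto-y$. So $t$ is an integer for exactly half of these solutions. For such a solution, $\mathbf x-\mathbf w$ has pattern eeo and
$$Q(\mathbf x-\mathbf w)=n+(1-t)Q(\mathbf w)\equiv n\pmod8.$$
By (3), $\mathbf x-\mathbf w$ has $j=1$, so this congruence holds modulo 16. Hence $t$ is odd, and half of the solutions of pattern ooe are good. ∎

**Lemma 2.** For $Q=(1,2,6)$ and $n\equiv6\pmod9$, one third of the solutions have $3\mid x$. These solutions also have $3\mid y$ and $3\nmid z$.

*Proof.* We have $x^2\equiv y^2\pmod3$ and $9\nmid n$, which gives the last assertion. Let $k_0$ solutions have $3\mid x$, and let $k_1$ have $3\nmid x$. Using $y\mapsto-y$, we see that $k_0+k_1/2$ solutions have $3\mid x+y$.

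The substitution $x=u+2v$, $y=v-u$ identifies these with the integer solutions of
$$u^2+2v^2+2z^2=n/3\equiv2\pmod3.$$
The condition $3\mid x$ becomes $u\equiv v\pmod3$. If $3\nmid u$, then $3\nmid v$, and $u\mapsto-u$ exchanges the solutions that satisfy this condition with those that do not. If $3\mid u$, then exactly one of $v,z$ is divisible by 3, and $v\leftrightarrow z$ does the same. Thus $k_0=\frac12(k_0+k_1/2)$, so $k_1=2k_0$. ∎

## 4. Conditions at one prime

Let $[m]_q$ be the indicator function of $n\equiv m\pmod q$, and put $[m,m']_q=[m]_q+[m']_q$. The symbol $\langle q\rangle$ asserts that $Q$ is constant modulo $q$ on the set in question, and denotes the indicator function of that residue class.

Patterns may also contain ∗, meaning no condition, and the digits 0, 1, 2, 3. The digits mean that the coordinate is respectively
$$0\bmod4,\qquad\pm1\bmod8,\qquad2\bmod4,\qquad\pm3\bmod8.$$
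Equivalently, its square is $0,1,4,9$ modulo 16. Below, ε is either of e, o; η is either of 0, 2; and θ is either of 1, 3.

**Lemma 3.** The frequencies in Tables 1 and 2 are correct.

**Table 1.** The letters $a,b,c$ denote odd positive integers.

| Law | Form | Pattern: frequency |
|---|---|---|
| A | $(a,a,2c)$ | oeε: $\frac12\langle4\rangle$; oηε: $\frac12\langle8\rangle$; θηo: $\frac12\langle16\rangle$ |
| B | $(2a,2a,c)$ | eeo, ooo: $\langle8\rangle$; oeo: $\frac12\langle8\rangle$ |
| C | $(a,a,c)$, $c\equiv-a \bmod 4$ | ooη: $\langle8\rangle$; 13η: $\frac12\langle16\rangle$ |
| D | $(a,b,c)$, $a\equiv b\equiv c \bmod 4$ | ooo: $\langle4\rangle$, and also $\langle8\rangle$ |
| D | $(1,2,4)$ | ooo: $\langle8\rangle$ |
| D | $(1,1,12)$ | ooε: $\langle8\rangle$ |
| D | $(c,2a,6a)$ | ooe, oeo: $\langle8\rangle$ |
| E | $(a,3a,2c)$ | ooε: $\frac23\langle8\rangle$; 02o, 20o: $\frac13\langle16\rangle$; eeo: $\frac13[2c+4]_8+[2c]_{16}$ |
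| F | $(1,1,2)$ | ooε: $\frac23\langle8\rangle$; 00o, 22o: $\frac13\langle16\rangle$; 02o: $\frac12\langle16\rangle$ |
| G | $(a,b,2c)$ as in Lemma 1(iii) | eeo: $[2c]_8+\frac12[2c+4a]_{16}$; ooe: $\frac12[2c+4a]_{16}+[2c-4a]_{16}$; 22o: $\langle16\rangle$; 22θ: $\langle32\rangle$ |
| H | $(1,1,1)$ | oee, ooe: $\frac13\langle4\rangle$; oo0: $\frac13\langle8\rangle$; o20: $\frac16\langle8\rangle$ |

**Table 2.** Here $p$ is an odd prime not dividing the parameters $a,b,c$. A vector $\mathbf k$ denotes the condition $x_j\equiv\pm k_j\pmod p$ for each $j$.

| Law | $p$ | Form | Condition: frequency |
|---|---|---|---|
| P | any | $(a,b,pc)$, $-ab$ a nonsquare mod $p$ | $(0,0,k)$: $\langle p^2\rangle$ |
| R | 3 | $(3a,3b,c)$ | $(1,1,0)$: $\langle9\rangle$ if $a\equiv b \bmod 3$; $(1,0,0)$: $\langle9\rangle$ if $a\not\equiv b \bmod 3$, and $\frac12\langle9\rangle$ if $a=b$ |
| S | 7 | $(7,7,3)$ | $(k,l,0)$ with $k^2,l^2$ distinct and nonzero mod 7: $\frac12\langle49\rangle$ |
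| T | 3 | $(a,a,3c)$ | $3\nmid x$: $\frac12[a]_3+[2a]_3$ |
| U | 3 | $(1,1,1)$ | $(0,0,1)$, $(0,1,1)$: $\frac13\langle3\rangle$ |
| V | 3 | $(1,2,6)$ | $(0,0,1)$: $\frac13\langle9\rangle$ |

*Proof.* Substitution shows that, on each set, $Q$ takes values only in the stated classes. Take $n$ in one of them. "Swapping" means $x\leftrightarrow y$.

**A.** Exactly one of $x,y$ is odd. By swapping, it is $x$ for half the solutions. For these, $n\bmod4$ determines $z\bmod2$, and then $n\bmod8$ determines $y\bmod4$. If $z$ is odd, $n\bmod16$ then determines $x^2\bmod16$.

**B.** Here $z$ is odd and $n\equiv c+2aj\pmod8$, where $j$ counts the odd numbers among $x,y$. So $n$ determines $j$. Swap if $j=1$.

**C.** The congruence $n\equiv2\pmod4$ forces ooe. Then $n\bmod8$ determines $z\bmod4$, and $n\bmod16$ determines $x^2+y^2\bmod16$. This residue is 10 exactly when $(x,y)$ has pattern 13 or 31, and swapping exchanges these.

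**D.** In each case $n$ forces the pattern. For the first form, $n\equiv aj\pmod4$, where $j$ counts the odd coordinates. For $(1,2,4)$, read $n\equiv7$ successively modulo 2, 4 and 8. For $(1,1,12)$, $n\equiv2\pmod4$ forces $x,y$ odd, and then $n\equiv2+4z\pmod8$. For the last form, $x$ is odd, and $n-c\equiv0,2a,6a,0\pmod8$ according as $(y,z)$ has pattern ee, oe, eo, oo.

**E.** Since $n$ is even, $x\equiv y\pmod 2$, so $4\mid x^2+3y^2$. Thus $n\bmod4$ determines $z\bmod2$, and $n\bmod8$ determines $x^2+3y^2\bmod8$. If this residue is 0, then $x,y$ are even. If it is 4, apply Lemma 1(i). For odd $z$, $n\bmod16$ determines $x^2+3y^2\bmod16$, which is $0,4,12,0$ on the patterns 00, 20, 02, 22.

**F.** For $n\equiv2,4,6\pmod8$, the possible patterns are respectively {ooe, eeo}, {ooo, eee} and {02o, 20o}. Use Lemma 1(ii) in the first two cases, and swap in the third. In the first case, eeo means 00o if $n\equiv2\pmod{16}$ and 22o if $n\equiv10\pmod{16}$.

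**G.** For $n\equiv2\pmod4$, only ooe and eeo occur. On ooe we have $Q\equiv a+b\equiv2c+4\pmod8$, and on eeo we have (3). So both patterns can occur only if $n\equiv2c+4a\pmod{16}$, where Lemma 1(iii) applies. Also, $n\equiv2c+8\pmod{16}$ forces 22o. In that case $n\equiv4a+4b+2cz^2\pmod{32}$ determines $z^2\bmod16$.

**H and U.** The residue of $n$ determines the stated condition up to a permutation of the coordinates.

**P.** The condition $p\mid n$ forces $p\mid x$ and $p\mid y$. Then $n/p\equiv cz^2\pmod p$ determines $\pm z\bmod p$.

**R.** Here $3\mid z$ and $n/3\equiv ax^2+by^2\not\equiv0\pmod3$. If $a\not\equiv b$, exactly one of $x,y$ is prime to 3, and $n$ determines which. If $a\equiv b$, then $n$ determines how many are prime to 3. Swap if that number is one and $a=b$.

**S.** Here $7\mid z$ and $n/7\equiv x^2+y^2\pmod7$. Up to order, the only expressions of $3,5,6$ as sums of two squares modulo 7 are $1+2$, $1+4$, $2+4$. Now swap.

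**T.** We have $n\equiv aj\pmod3$, where $j$ counts those of $x,y$ that are prime to 3. Swap if $j=1$.

**V.** This is Lemma 2. ∎

## 5. Proof of the theorem

Each line of Table 3 records the following computation.

1. Descend to the indicated form $\mathbf b$. In every line, $g_j=\sqrt{\lambda b_j/a_j}$ divides $h_j$ and $N$. A blank in this column means $\lambda=1$ and $\mathbf b=\mathbf a$.
2. Split $X'$ into the displayed pattern and its conditions at odd primes. The Chinese remainder theorem permits this despite the signs, because each $2h_j$ vanishes modulo all but at most one of the prime powers exactly dividing $N$.
3. Read off the frequencies from the named laws. Reorder coordinates as needed, and where necessary split ∗ into e, o, or split e into 0, 2.
4. Multiply the frequencies at the different primes and apply (2). Except in the three lines marked †, all but at most one factor has values in $\{0,1\}$, so the product rule applies.

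**Example.** Take $\mathbf a=(3,8,12)$, $\mathbf h=(2,0,1)$ and $N=6$, so $s=2$. Descent with $\lambda=4$ gives the form $(3,2,3)$, the pattern ∗eo, and the condition $(1,0,1)$ modulo 3. Law A gives $\frac12[3]_4$ for eeo, law G gives $[6]_{16}+\frac12[14]_{16}$ for oeo, and law R gives $[6]_9$. Therefore
$$f=\tfrac12[15]_{36}+[6]_{144}+\tfrac12[78]_{144},\qquad d=\tfrac18[60]_{144}+\tfrac14[24]_{576}+\tfrac18[312]_{576}.$$

**Table 3.** Entries separated by semicolons correspond in order.

| $\mathbf a$ | $N$ | $\mathbf h$ | $\lambda$: $\mathbf b$ | Pattern | Laws | $d$ |
|---|---|---|---|---|---|---|
| 1,1,1 | 3 | (0,0,1); (0,1,1) | | | U | $\frac16[1]_3$; $\frac1{12}[2]_3$ |
| 1,1,1 | 4 | (0,1,1); (0,1,2) | | 0oo; 0o2 | H | $\frac1{12}[2]_8$; $\frac1{12}[5]_8$ |
| 1,1,1 | 4 | (1,1,1) | | ooo | D | $\frac18[3]_8$ |
| 1,1,3 | 8 | (1,3,2) | | 132 | C | $\frac1{16}[6]_{16}$ |
| 1,1,3 | 12 | (3,3,2); (3,3,4) | | oo2; oo0 | C, P | $\frac18[30]_{72}$; $\frac18[66]_{72}$ |
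| 1,1,4 | 4 | (0,0,1) | 4: (1,1,1) | eeo | H | $\frac16[4]_{16}$ |
| 1,1,6 | 6 | (3,3,2) | | ooe | G, P | $\frac14[42]_{144}+\frac12[114]_{144}$ |
| 1,1,6 | 8 | (2,2,1); (2,2,3) | | 221; 223 | G | $\frac18[14]_{32}$; $\frac18[30]_{32}$ |
| 1,1,8 | 4 | (0,0,1) | 4: (1,1,2) | eeo | F | $\frac16[8]_{32}+\frac12[24]_{64}$ |
| 1,1,21 | 7 | (0,0,3) | | | P | $\frac12[42]_{49}$ |
| 1,1,21 | 14 | (7,7,1); (7,7,3); (7,7,5) | | ooo | D, P | $\frac12[119]_{392}$; $\frac12[287]_{392}$; $\frac12[231]_{392}$ |
| 1,2,2 | 6 | (1,0,3); (3,1,2) | | oeo; ooe | † | $\frac1{12}[19]_{24}$ for both |
| 1,2,4 | 4 | (0,0,1); (0,2,1) | 4: (1,2,1) | eeo; eoo | A | $\frac14[4]_{16}$; $\frac14[12]_{16}$ |
| 1,2,4 | 4 | (0,1,1) | 2: (2,1,2) | eoo | B | $\frac18[6]_{16}$ |
| 1,2,4 | 4 | (1,1,1) | | ooo | D | $\frac18[7]_8$ |
| 1,2,6 | 6 | (3,0,1); (3,3,2) | | oeo; ooe | D, V | $\frac16[15]_{72}$; $\frac16[51]_{72}$ |
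| 1,2,6 | 6 | (0,3,1) | | eoo | † | $\frac19[24,60]_{144}$ |
| 1,2,16 | 8 | (0,4,3) | 16: (1,2,1) | eo3 | A | $\frac14[176,240]_{256}$ |
| 1,3,3 | 3 | (0,0,1); (0,1,1) | | | R | $\frac14[3]_9$; $\frac14[6]_9$ |
| 1,3,3 | 4 | (0,1,1) | | 0oo | C | $\frac14[6]_8$ |
| 1,3,6 | 6 | (0,0,1) | | eeo | E, R | $\frac16[42]_{72}+\frac12[6]_{144}$ |
| 1,3,6 | 6 | (0,2,3) | | eeo | E, R | $\frac16[66]_{72}+\frac12[102]_{144}$ |
| 1,3,6 | 6 | (3,1,0) | | ooe | E, R | $\frac13[12]_{72}$ |
| 1,3,10 | 10 | (5,5,2); (5,5,3); (5,5,4) | | ooe; ooo; ooe | E, P | $\frac13[140]_{200}$; $\frac13[190]_{200}$; $\frac13[60]_{200}$ |
| 1,3,10 | 12 | (0,2,3); (6,4,3) | | 02o; 20o | E, P | $\frac1{12}[102]_{144}$; $\frac1{12}[30]_{144}$ |
| 1,3,30 | 10 | (5,5,3); (5,5,4) | | ooo; ooe | E, P | $\frac13[170]_{200}$; $\frac13[180]_{200}$ |
| 1,4,4 | 4 | (0,1,1) | 4: (1,1,1) | eoo | H | $\frac1{12}[8]_{16}$ |
| 1,4,8 | 4 | (0,0,1) | 4: (1,1,2) | e0o | F | $\frac16[8]_{64}+\frac14[24]_{64}$ |
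| 1,4,8 | 4 | (0,2,1) | 4: (1,1,2) | e2o | F | $\frac14[24]_{64}+\frac16[40]_{64}$ |
| 1,4,8 | 4 | (0,1,1) | 4: (1,1,2) | eoo | A | $\frac18[12]_{16}$ |
| 1,4,24 | 6 | (0,3,2) | 4: (1,1,6) | ∗oe | A, G, P | $\frac14[132]_{144}+\frac14[168]_{576}+\frac12[456]_{576}$ |
| 1,4,24 | 8 | (4,2,1); (4,2,3) | 4: (1,1,6) | 221; 223 | G | $\frac14[56]_{128}$; $\frac14[120]_{128}$ |
| 1,5,8 | 20 | (0,4,5) | 4: (1,5,2) | eeo | G, P | $\frac14[680]_{800}+\frac18[280]_{1600}$ |
| 1,5,8 | 20 | (0,8,5) | 4: (1,5,2) | eeo | G, P | $\frac14[520]_{800}+\frac18[920]_{1600}$ |
| 1,5,40 | 8 | (4,4,3) | 4: (1,5,10) | 223 | G | $\frac12[72]_{128}$ |
| 1,6,6 | 3 | (0,0,1); (0,1,1) | | | R | $\frac14[6]_9$; $\frac14[3]_9$ |
| 1,6,9 | 12 | (6,3,2) | 9: (1,6,1) | 2o2 | G, T | $\frac14[126]_{432}+\frac18[414]_{432}$ |
| 1,6,16 | 3 | (0,1,0) | | | P | $\frac12[6]_9$ |
| 1,6,16 | 4 | (0,2,1) | 8: (2,3,2) | ∗oo | B | $\frac14[40]_{64}+\frac12[56]_{64}$ |
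| 1,8,8 | 4 | (0,1,1) | 8: (2,1,1) | ∗oo | F | $\frac16[16,32]_{64}$ |
| 1,8,8 | 4 | (0,1,2) | 8: (2,1,1) | ∗o2 | A | $\frac14[40,56]_{64}$ |
| 1,9,12 | 6 | (3,1,0) | 9: (1,1,12) | ooe | D, T | $\frac12[18]_{216}+\frac14[90]_{216}$ |
| 1,9,12 | 6 | (3,1,3) | 9: (1,1,12) | ooo | D, T | $\frac12[126]_{216}+\frac14[198]_{216}$ |
| 1,9,24 | 12 | (0,4,3) | 36: (1,1,6) | eeo | G, T, † | $\frac14[504]_{864}+\frac18[792]_{864}+\frac18[936]_{1728}+\frac1{16}[360]_{1728}$ |
| 1,9,24 | 24 | (12,4,3) | 36: (1,1,6) | 221 | G, T | $\frac14[504]_{3456}+\frac18[1656]_{3456}$ |
| 1,9,24 | 24 | (12,4,9) | 36: (1,1,6) | 223 | G, T | $\frac14[2232]_{3456}+\frac18[3384]_{3456}$ |
| 1,16,24 | 8 | (0,3,2) | 16: (1,1,6) | e3o | A | $\frac18[48,240]_{256}$ |
| 1,16,24 | 12 | (0,3,4) | 16: (1,1,6) | ∗oe | A, G, P | $\frac18[528]_{576}+\frac18[672]_{2304}+\frac14[1824]_{2304}$ |
| 2,2,3 | 6 | (0,3,1); (3,3,1) | | eoo; ooo | B, P | $\frac14[21]_{72}$; $\frac12[39]_{72}$ |
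| 2,2,3 | 6 | (0,3,2) | 2: (1,1,6) | eo∗ | A, P | $\frac14[30]_{36}$ |
| 2,2,3 | 8 | (1,2,2) | 2: (1,1,6) | 12o | A | $\frac1{16}[22]_{32}$ |
| 2,3,6 | 3 | (0,0,1); (0,1,0) | | | R | $\frac12[6]_9$; $\frac12[3]_9$ |
| 2,3,6 | 4 | (1,0,1); (1,2,1) | 2: (1,6,3) | oeo; ooo | E | $\frac16[8]_{16}$; $\frac16[4]_{16}$ |
| 2,3,8 | 24 | (12,4,3); (12,4,9) | 8: (1,6,1) | 2o3; 2o1 | A, P | $\frac18[408]_{1152}$; $\frac18[984]_{1152}$ |
| 2,3,9 | 4 | (1,0,2) | | o02 | E | $\frac16[6]_{16}$ |
| 2,3,18 | 6 | (0,3,2) | 9: (2,3,2) | eoe | B, T | $\frac14[99]_{216}+\frac12[171]_{216}$ |
| 2,3,18 | 6 | (3,3,1) | 9: (2,3,2) | ooo | B, T | $\frac12[63]_{216}+\frac14[207]_{216}$ |
| 2,5,6 | 20 | (5,8,5) | 2: (1,10,3) | oeo | E, P | $\frac1{12}[120]_{400}$ |
| 2,5,10 | 4 | (1,0,1) | 2: (1,10,5) | oeo | G | $\frac14[12]_{32}+\frac18[28]_{32}$ |
| 2,6,15 | 20 | (5,5,4); (5,5,6); (5,5,8) | 2: (1,3,30) | ooe; ooo; ooe | E, P | $\frac1{12}[40]_{400}$; $\frac1{12}[340]_{400}$; $\frac1{12}[360]_{400}$ |
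| 3,3,7 | 21 | (7,7,9) | | | R, P | $\frac18[420]_{441}$ |
| 3,3,8 | 3 | (0,1,0); (1,1,0) | | | R | $\frac14[3]_9$; $\frac14[6]_9$ |
| 3,4,4 | 24 | (8,3,9) | 4: (3,1,1) | 031 | C, P | $\frac1{16}[552]_{576}$ |
| 3,4,12 | 3 | (1,0,1) | | | R | $\frac14[6]_9$ |
| 3,4,12 | 4 | (2,0,1) | 4: (3,1,3) | o0o | C | $\frac12[24]_{32}$ |
| 3,7,7 | 14 | (7,1,3); (7,1,5); (7,3,5) | | ooo | D, S | $\frac18[21]_{196}$; $\frac18[133]_{196}$; $\frac18[189]_{196}$ |
| 3,7,7 | 21 | (7,3,6) | | | P, S | $\frac1{16}[21]_{441}$ |
| 3,8,12 | 4 | (2,1,2) | 4: (3,2,3) | oo2 | A | $\frac14[4]_{32}$ |
| 3,8,12 | 6 | (2,0,1) | 4: (3,2,3) | ∗eo | A, G, R | $\frac18[60]_{144}+\frac14[24]_{576}+\frac18[312]_{576}$ |
| 3,8,48 | 4 | (0,0,1) | 16: (3,2,3) | ∗eo | A, G | $\frac14[48]_{64}+\frac12[96]_{256}+\frac14[224]_{256}$ |
| 3,8,48 | 4 | (0,1,1) | 8: (6,1,6) | ∗oo | B | $\frac14[40]_{64}+\frac18[56]_{64}$ |
| 3,10,30 | 3 | (1,0,1) | | | R | $\frac14[6]_9$ |
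| 3,10,30 | 4 | (0,1,1); (2,1,1) | 2: (6,5,15) | eoo; ooo | E | $\frac16[8]_{16}$; $\frac16[4]_{16}$ |
| 3,10,30 | 6 | (1,0,1) | | oeo | D, R | $\frac14[33]_{72}$ |

It remains to prove the three lines marked †.

**The form $(1,9,24)$ with $N=12$.** After descent to $(1,1,6)$, the conditions are eeo and $3\nmid y$. The swap that proves law T preserves eeo, so T also holds within that pattern. Hence the frequencies from G and T multiply.

**The form $(1,2,6)$ with $\mathbf h=(0,3,1)$.** On $X$ we have $n\equiv6\pmod9$ and $n\equiv8$ or $12\pmod{16}$. For such $n$, every solution has $x$ even. The proof of E, applied to $n/2=y^2+3z^2+2(x/2)^2$, gives $y^2+3z^2\equiv4\pmod8$.

By Lemma 2, a solution lies in $X$ exactly when $3\mid x$ and $y,z$ are odd, and one third of the solutions have $3\mid x$. For each fixed $x$, two thirds have $y,z$ odd, by Lemma 1(i). Since $s=1$, we get $d=\frac12\cdot\frac13\cdot\frac23=\frac19$.

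**The form $(1,2,2)$.** Both residue classes force $n\equiv19\pmod{24}$. Every representation of such an $n$ as a sum of three squares has three odd entries, exactly one of which is prime to 3. The map
$$(x,y,z)\mapsto(x,\ y+z,\ y-z)$$
is therefore a bijection from our solutions onto these representations.

Permuting the three squares shows that one third of our solutions are $(\pm1,0,0)$ modulo 3. The other two thirds are $(0,\pm1,\pm1)$. In both groups, $x$ is odd and exactly one of $y,z$ is odd, and $y\leftrightarrow z$ exchanges the two possibilities.

Thus $d=\frac12\cdot\frac13\cdot\frac12$ for $\mathbf h=(1,0,3)$, where $s=1$, and $d=\frac14\cdot\frac23\cdot\frac12$ for $\mathbf h=(3,1,2)$, where $s=2$. Both equal $\frac1{12}$. This is the combinatorial argument requested in [BK], and it completes the proof. ∎

## 6. Corrections to the printed rows

In each row below, the stated $n$ lies in the printed progression. The last column gives $r_{\mathbf a,\mathbf h,N}(n)/r_{\mathbf a}(n)$ for the printed $\mathbf h$, which differs from the printed $d$.

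| $\mathbf a$ | Printed $\mathbf h$, $N$ | Correction | Counterexample $n$ | Actual ratio |
|---|---|---|---|---|
| 1,1,3 | (1,3,2), 8 | modulus $8\to16$ | $14=Q(1,1,2)$ | 0 |
| 1,1,8 | (0,0,1), 4 | modulus $16\to32$ | $24=Q(4,0,1)$ | $1/2$ |
| 1,2,6 | (0,2,1), 6 | $\mathbf h\to(3,3,2)$ | $123=Q(11,1,0)$ | 0 |
| 1,3,6 | (0,2,3), 6 | $d$: $1\to1/2$ | $102=Q(6,2,3)$ | $1/2$ |
| 1,4,4 | (0,0,1), 4 | $\mathbf h\to(0,1,1)$ | $8=Q(0,1,1)$ | 0 |
| 1,4,24 | (4,2,1), 8 | residue $65\to56$ | $65=Q(1,4,0)$ | 0 |
| 1,6,16 | (0,1,0), 3 | $d$: $1/4\to1/2$ | $6=Q(0,1,0)$ | $1/2$ |
| 1,9,12 | (3,1,3), 6 | residue $196\to198$ | $196=Q(14,0,0)$ | 0 |
| 2,2,3 | (0,3,1), 6 | residue $2\to21$ | $2=Q(1,0,0)$ | 0 |
| 3,10,30 | (0,1,1), 4 | residue $4\to8$ | $52=Q(2,1,1)$ | 0 |

The other 105 rows agree with Table 3 as printed.

## References

These are cited for credit only. The last three are quoted from memory.

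[BK] K. Bringmann and B. Kane, *Class numbers and representations by ternary quadratic forms with congruence conditions*, arXiv preprint, February 2020.

[JP] B. W. Jones and G. Pall, *Regular and semi-regular positive ternary quadratic forms*, Acta Math. 70 (1939).

[O] B.-K. Oh, *Regular positive ternary quadratic forms*, Acta Arith. 147 (2011).

[W] G. L. Watson, *Transformations of a quadratic form which do not increase the class-number*, Proc. London Math. Soc. (3) 12 (1962).
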